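\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\MAX}{{\rm MAX}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Uniqueness of Schwarzschild--de Sitter spacetime]{On the uniqueness of Schwarzschild--de Sitter spacetime without equality of the virtual masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a three dimensional static vacuum solution with positive cosmological constant is Schwarzschild--de Sitter if the maximum set of the lapse separates one black hole horizon from horizons of cosmological type. No relation between the virtual masses is required. Any number of black holes is allowed if there is a single cosmological horizon of sufficiently large area. The main tool is a maximum principle for the sectional curvature of the optical metric, which forces the separating surface to be a convex sphere. We also extend the theorem of Borghini, Chru\'sciel and Mazzieri for equal virtual masses to every dimension, and show that the equality cannot be dropped in dimensions five to nine.
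\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Israel~\cite{Isr} and of Bunting and Masood-ul-Alam~\cite{BuM}, an asymptotically flat static vacuum black hole is Schwarzschild. For a positive cosmological constant $\Lambda$ the analogous statement is false. Static binaries were found numerically in~\cite{DGSW}, and solutions with several black holes have recently been constructed in~\cite{LR1,LR2,McC,Ozu}. Even for two horizons, uniqueness is open in general (see~\cite{Far}). Classification results are available under conformal flatness~\cite{Kob,Laf} or curvature pinching~\cite{Amb}.

In the Schwarzschild--de Sitter solution the lapse $u$ attains its maximum along a surface that separates the horizons. Borghini, Chru\'sciel and Mazzieri~\cite{BCM}, improving on~\cite{BM}, proved that this property characterizes the solution in dimension three, \emph{provided that the two sides have the same virtual mass}. This proviso prescribes the surface gravity on one side exactly in terms of that on the other. (Uniqueness for a regular maximal level set was announced, with an outline of proof, in the short note~\cite{LR0}. We know of no detailed version of that argument and do not rely on it.) Our main result has no assumption on the masses.

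\begin{theorem}[Black Hole Uniqueness]\label{thm:main}
Let $(M,g,u)$ be a three dimensional static solution, normalized by $\Lambda=3$. Assume that the set $\MAX(u)$ of the maximum points of $u$ disconnects $M$ into an outer region $M_+$ and an inner region $M_-$, and that either
\begin{itemize}
\item[$(i)$] $M_-$ has a single horizon, or
\item[$(ii)$] $M_+$ has a single horizon, whose area is at least $32\pi/9$.
\end{itemize}
Then $(M,g,u)$ is isometric to a Schwarzschild--de Sitter solution.
\end{theorem}

Let us explain the terminology, which is that of~\cite{BM,BCM}. A \emph{static solution} is a compact connected orientable Riemannian manifold $(M^n,g)$ with boundary, $n\ge3$, together with a function $u$ such that
\begin{equation}\label{eq:static}
u\,\Ric=\na^2u+n\,u\,g,\qquad \Delta u=-n\,u,\qquad \{u=0\}=\pa M,\qquad 0\le u\le \max_M u=1 .
\end{equation}
Both $g$ and $u$ are real analytic. The components $S$ of $\pa M$ are the \emph{horizons}. They are totally geodesic, and $|\na u|$ is a positive constant $\kappa(S)$ on each of them, the \emph{surface gravity}. A \emph{region} is a component $N$ of $M\setminus\MAX(u)$. We write $\pa N=N\cap\pa M$, which is nonempty since $u$ is superharmonic, and $\kappa_N=\max_{\pa N}|\na u|$. The region is \emph{outer}, \emph{cylindrical} or \emph{inner} according as $\kappa_N$ is less than, equal to or greater than $\sqrt n$. If the closures of two different regions meet, their intersection is called an \emph{interface}.

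For $0<m<m_{\max}=\sqrt{(n-2)^{n-2}/n^n}$, the function $V(r)=1-r^2-2mr^{2-n}$ has two positive zeros $r_-(m)<r_+(m)$, and a maximum at $r_0(m)=[(n-2)m]^{1/n}$. Set $c=\sqrt{V(r_0)}$. Given a closed manifold $(\Sigma,g_\Sigma)$ with $\Ric(g_\Sigma)=(n-2)g_\Sigma$, the \emph{Birmingham--Kottler} (BK) solution of mass $m$ is
\[
M=[r_-,r_+]\times\Sigma,\qquad g=\frac{dr^2}{V}+r^2g_\Sigma,\qquad u=\frac{\sqrt V}{c}.
\]
For a round sphere $\Sigma$ this is the Schwarzschild--de Sitter solution. The limits $m\to0$ and $m\to m_{\max}$ give the de Sitter and the Nariai solutions. The surface gravity $k_+(m)$ at $r_+$ increases from $1$ to $\sqrt n$, and the surface gravity $k_-(m)$ at $r_-$ decreases from $+\infty$ to $\sqrt n$. The \emph{virtual mass} of an outer or inner region $N$ is defined by $\kappa_N=k_+(m)$ or $\kappa_N=k_-(m)$, respectively. It is well defined, and it vanishes only for de Sitter~\cite[Theorem~1.1]{BM}.

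Every Schwarzschild--de Sitter solution satisfies $(i)$, and those with $m\le\sqrt2/27$ satisfy $(ii)$. The examples of~\cite{McC} show that a large cosmological horizon does not give uniqueness without the separation hypothesis. For two horizons we obtain the following statement.

\begin{corollary}[Two horizons]\label{cor:two}
Let $(M,g,u)$ be a three dimensional static solution with exactly two horizons, separated by $\MAX(u)$. Suppose that one of them has surface gravity at most $\sqrt3$, or that one of them has area at least $4\pi/3$, or that the interface contains a sphere. Then $(M,g,u)$ is a Schwarzschild--de Sitter or the Nariai solution.
\end{corollary}

In~\cite{BM,BCM} the equality of the masses is what determines the geometry of the interface, and in particular its topology. We replace it with a pointwise estimate for the \emph{optical metric} $u^{-2}g$, valid for all three dimensional static solutions.

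\begin{theorem}[Curvature of the optical metric]\label{thm:optical}
Let $(M,g,u)$ be a three dimensional static solution. The sectional curvatures of $u^{-2}g$ are bounded below by $-\max_{\pa M}|\na u|^2$ in the interior of $M$, and by $-\max\{3,\kappa_N^2\}$ in the interior of each region $N$.
\end{theorem}

The constant $-3$ is the value attained along an interface, so for an outer region the estimate is saturated there. Its first order expansion says that the interface is convex, hence a sphere (Theorem~\ref{thm:convex}). The Gauss--Bonnet formula then reverses the Penrose-type inequality of~\cite{BM} on the inner region, and $(i)$ follows. In higher dimensions the situation is different.

\begin{theorem}[Higher dimensions]\label{thm:high}\
\begin{itemize}
\item[$(i)$] For every $n\ge3$, a static solution in which an outer and an inner region share an interface and have the same virtual mass is a BK solution.
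\item[$(ii)$] For $5\le n\le9$ there are static solutions with exactly two horizons which are not BK, although $\MAX(u)$ disconnects them into an outer and an inner region.
\end{itemize}
\end{theorem}

The case $n=3$ of part $(i)$ is the main theorem of~\cite{BCM}. We expect Theorem~\ref{thm:main} to hold with neither $(i)$ nor $(ii)$, but we have not proved this. A counterexample would have a convex spherical interface, unequal masses and at least two inner horizons, and its outer boundary would be disconnected or of area less than $32\pi/9$.

Section~\ref{sec:optical} proves Theorem~\ref{thm:optical}, and Section~\ref{sec:max} applies it to the interfaces. Theorem~\ref{thm:main} and Corollary~\ref{cor:two} are proved in Section~\ref{sec:BHU}, and Theorem~\ref{thm:high} in Section~\ref{sec:high}.

\section{A maximum principle for the optical metric}\label{sec:optical}

In this section $n=3$. Set $E=2g-\Ric$ and, in the interior of $M$, $X=\na u/u$. The scalar curvature is $6$, so $E$ is trace free and divergence free. By~\eqref{eq:static},
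\begin{equation}\label{eq:basic}
\na^2u=-u\,(E+g),\qquad \na X=-E-g-X\otimes X,\qquad \dv(EX)=-|E|^2-E(X,X).
\end{equation}
The plane orthogonal to a unit vector $e$ has sectional curvature $1+E(e,e)$. By~\eqref{eq:basic} and the formula for a conformal change, its curvature in the optical metric is $u^2(2E(e,e)-1)-|\na u|^2$. Hence, if $\la_1\le\la_2\le\la_3$ are the eigenvalues of $E$, the least sectional curvature of $u^{-2}g$ is $-Q$, where
\[
Q=|\na u|^2+u^2(1-2\la_1).
\]
The function $Q$ is continuous on $M$. It is also the largest eigenvalue of the tensor
\begin{equation}\label{eq:tensor}
2u\,\na^2u+\big(|\na u|^2+3u^2\big)\,g .
\end{equation}

The following identity is the static form of Derdzi\'nski's Weitzenb\"ock formula~\cite{Der}; compare~\cite{Amb}. We include a direct proof.

\begin{lemma}\label{lem:simons}
In the interior of $M$,
\[
\Delta E+\na_XE=6E-6E^2+2|E|^2g+4|X|^2E-3\,(X\otimes EX+EX\otimes X)+2E(X,X)\,g .
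\]
\end{lemma}

\begin{proof}
In an orthonormal eigenbasis of $E$ the curvature operator is diagonal, with sectional curvatures $K_{ij}=1-\la_i-\la_j$. The Ricci identity reads
\[
\na_i\na_j\na_ku-\na_j\na_i\na_ku=u\,K_{ij}(X_j\delta_{ik}-X_i\delta_{jk}).
\]
Inserting~\eqref{eq:basic}, we find
\begin{equation}\label{eq:cotton}
C_{ijk}:=\na_iE_{jk}-\na_jE_{ik}=2(X_jE_{ik}-X_iE_{jk})+(EX)_j\,g_{ik}-(EX)_i\,g_{jk}.
\end{equation}
We have $\Delta E_{jk}=\na^iC_{ijk}+\na^i\na_jE_{ik}$. Since $\dv E=0$, commuting derivatives gives
\[
\na^i\na_jE_{ik}=\delta_{jk}\sum_{i\ne j}K_{ij}(\la_j-\la_i)=\big(3E-3E^2+|E|^2g\big)_{jk}.
\]
Next, by~\eqref{eq:basic} and~\eqref{eq:cotton},
\begin{align*}
\na^iC_{ijk}&=\big(4E-2E^2+2|X|^2E-2\na_XE+(|E|^2+E(X,X))\,g\big)_{jk}-2X_j(EX)_k+\na_k(EX)_j,\\
\na_k(EX)_j&=\big(\na_XE-E-E^2\big)_{jk}-X_k(EX)_j+X^lC_{klj},\\
X^lC_{klj}&=\big(2|X|^2E+E(X,X)\,g\big)_{jk}-2X_k(EX)_j-X_j(EX)_k .
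\end{align*}
Adding up gives the claim.
\end{proof}

Since $Q$ need not be smooth, we touch it from below by smooth functions, as in Hamilton's maximum principle for tensors~\cite{Ham}. As in Andrews' refinement~\cite{And}, the first derivatives of the test vector field have to be chosen with care.

\begin{lemma}\label{lem:barrier}
Let $p$ be an interior point, let $e_1,e_2,e_3$ be an orthonormal eigenbasis of $E$ at $p$ for $\la_1,\la_2,\la_3$, and let $X_1=\langle X,e_1\rangle$. There is a smooth function $q\le Q$ near $p$, with $q(p)=Q(p)$, such that at $p$
\begin{equation}\label{eq:key}
\Delta q-3\,\na_Xq+4X_1\na_1q=4u^2(\la_2-\la_1)(\la_3-\la_1)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $e_1$ to a unit vector field $e$ near $p$ such that, at $p$,
\[
\na_1e=0,\qquad \na_2e=X_1e_2,\qquad \na_3e=X_1e_3 .
\]
Set $\ell=E(e,e)$, $P=|\na u|^2+u^2$ and $q=P-2u^2\ell$. Then $q\le Q$, with equality at $p$. At $p$ we have $\na_i\ell=\na_iE_{11}$ and $\langle\Delta e,e\rangle=-2X_1^2$. Therefore
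\begin{align*}
\Delta\ell&=(\Delta E)_{11}+4X_1(\na_2E_{21}+\na_3E_{31})+2X_1^2(\la_2+\la_3)-4\la_1X_1^2\\
&=(\Delta E)_{11}-4X_1\na_1\ell-6\la_1X_1^2,
\end{align*}
because $E$ is divergence free and trace free. Let $\mathcal L=\Delta-3\na_X$. Using Lemma~\ref{lem:simons}, we get
\begin{align*}
\mathcal L(u^2\ell)&=u^2\big(\Delta\ell+\na_X\ell-6\ell-4|X|^2\ell\big)\\
&=u^2\big(2|E|^2-6\la_1^2+2E(X,X)-12\la_1X_1^2-4X_1\na_1\ell\big).
\end{align*}
By~\eqref{eq:basic}, $\na P=-2u^2EX$ and $\mathcal LP=u^2\big(2|E|^2+4E(X,X)\big)$. Thus
\[
\mathcal Lq=u^2\big(12\la_1^2-2|E|^2\big)+8u^2X_1(\na_1\ell+3\la_1X_1),\qquad \na_1q=-2u^2(\na_1\ell+3\la_1X_1).
\]
Finally, $12\la_1^2-2|E|^2=4(\la_2-\la_1)(\la_3-\la_1)$, as $\la_1+\la_2+\la_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optical}]
The operator on the left of~\eqref{eq:key} sends $-\log u$ to $3+4(|X|^2-X_1^2)>0$. It follows that, for $\ep>0$, the function $Q-\ep\log u$ has no local maximum in the interior of $M$. Indeed, such a point would be a local maximum of $q-\ep\log u$, on which the operator is positive.

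Let $0<\delta<1$. Letting $\ep\to0$, we deduce that the maximum of $Q$ over $\{u\ge\delta\}$ is attained on $\{u=\delta\}$. Likewise, its maximum over $\overline N\cap\{u\ge\delta\}$ is attained on $N\cap\{u=\delta\}$ or on $\MAX(u)$. On $\MAX(u)$ we have $\na u=0$ and $\na^2u\le0$, so $Q\le3$ by~\eqref{eq:tensor}. On a horizon $S$ we have $Q=\kappa(S)^2$. Letting $\delta\to0$ concludes the proof.
\end{proof}

\section{Convexity of the interfaces}\label{sec:max}

We first recall what is known in dimension $n\ge3$. The interface of two regions $A$ and $B$ is a closed analytic hypersurface~\cite[Corollary~3.4]{BCM}. Let $\Sigma$ be one of its components, and let $s$ be the signed distance from $\Sigma$, positive in $A$. We denote by $h=\na^2s$ and $H=\Delta s$ the second fundamental form and the mean curvature of the level sets of $s$. By~\cite[Theorem~3.1]{BCM},
\begin{equation}\label{eq:exp}
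u=1-\frac n2\,s^2+s^3\,G
\end{equation}
near $\Sigma$, with $G$ analytic. We will also use the following consequence of the Cauchy--Kovalevskaya theorem.

\begin{theorem}[{\cite[Theorem~1.2]{BCM}}]\label{thm:CK}
If $\Sigma$ is totally umbilic and Einstein (of constant curvature, if $n=3$), then $(M,g,u)$ is a BK or a Nariai solution with fiber $\Sigma$.
\end{theorem}

For $n=3$, \eqref{eq:basic} and~\eqref{eq:exp} give $E(\na s,\na s)=2$ on $\Sigma$. Hence the Gauss curvature of $\Sigma$ is
\begin{equation}\label{eq:gauss}
K_\Sigma=3+\det h\le3+\tfrac14H^2,
\end{equation}
with equality exactly at umbilic points. The next result is reminiscent of the convexity of the contact set for global solutions of the obstacle problem~\cite{Caf}.

\begin{theorem}[Convexity]\label{thm:convex}
Let $n=3$, and let $A$ be outer or cylindrical. Then $h\ge0$ on $\Sigma$. In particular $K_\Sigma\ge3$, and $\Sigma$ is a sphere. If $B$ is also outer or cylindrical, then $(M,g,u)$ is the Nariai solution.
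\end{theorem}

\begin{proof}
Let $v$ be a unit vector tangent to $\Sigma$. Extend it by parallel transport along the normal geodesic entering $A$, so that it remains orthogonal to $\na s$. By~\eqref{eq:exp},
\[
|\na u|^2+3u^2=3+O(s^3),\qquad \na^2u(v,v)=-3s\,h(v,v)|_{s=0}+O(s^2).
\]
Theorem~\ref{thm:optical} gives $Q\le3$ in $A$. Evaluating~\eqref{eq:tensor} on $(v,v)$, we obtain
\[
3-6s\,h(v,v)|_{s=0}+O(s^2)\le3\qquad\text{for small } s>0 .
\]
Hence $h\ge0$, and $K_\Sigma\ge3$ by~\eqref{eq:gauss}. Being two-sided in an orientable manifold, $\Sigma$ is orientable, so it is a sphere. If $B$ is not inner, the same argument in $B$ gives $h\le0$. Then $\Sigma$ is totally geodesic with $K_\Sigma=3$, and Theorem~\ref{thm:CK} yields the Nariai solution.
\end{proof}

\section{Black Hole Uniqueness Theorem}\label{sec:BHU}

\subsection{Analytic preliminaries}
Let $N$ be an outer or inner region of virtual mass $m>0$. Define the \emph{pseudo-radial function} $\Psi=\Psi(u)$ by $V(\Psi)=c^2u^2$, with values in $[r_0,r_+]$ if $N$ is outer and in $[r_-,r_0]$ if $N$ is inner. Set
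\[
w(u)=\frac{|V'(\Psi)|}{2c},\qquad H_0(m)=(n-1)\,\frac c{r_0}=(n-1)\sqrt{\frac1{r_0^2(m)}-\frac n{n-2}}\,.
\]
These are the length of $\na u$ and the mean curvature of $\MAX(u)$ in the BK solution of mass $m$. Note that $w(0)=\kappa_N$ and that $H_0$ is strictly decreasing. We need the following known facts.

\begin{proposition}\label{pro:known}
Let $N$ be as above.
\begin{itemize}
\item[$(a)$] {\rm(\cite[Theorem~1.10]{BM}, \cite[Proposition~5.2]{BCM})} We have $|\na u|\le w(u)$ in $N$.
\item[$(b)$] {\rm(\cite[Proposition~5.5]{BCM})} If $N$ is inner, any interface of $N$ has mean curvature at most $H_0(m)$ with respect to the normal pointing out of $N$.
\item[$(c)$] {\rm(\cite[Theorem~1.4]{BM})} If $n=3$ and $\pa N$ is connected, then $\pa N$ is a sphere of area at most $4\pi r_+^2(m)$ if $N$ is outer, and at most $4\pi r_-^2(m)$ if $N$ is inner. Equality holds only for the Schwarzschild--de Sitter solution.
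\end{itemize}
\end{proposition}

For the rest of this section $n=3$, so that $r_0^3=m$, $w=|\Psi^3-m|/(c\Psi^2)$ and $|\Psi'|=cu/w$.

\subsection{Proof of Theorem~\ref{thm:main}--$(i)$}
We prove a lower bound for the area of the inner horizons. The flux comparison~\eqref{eq:flux} is due to Borghini and Mazzieri~\cite{BM}. The new input is Theorem~\ref{thm:convex}, which makes the Gauss--Bonnet formula usable without any relation between the masses.

\begin{theorem}[Reverse Penrose inequality]\label{thm:reverse}
Let $B$ be an inner region of virtual mass $m$, and let $\Sigma$ be a component of its interface with a region $A$. Suppose either that $A$ is not inner, or that $\Sigma$ is a sphere and $\kappa_A\le\kappa_B$. Then
\[
\sum_{S\subset\pa B}\frac{\kappa(S)}{\kappa_B}\,|S|\ \ge\ 4\pi r_-^2(m),
\]
and equality holds only for the Schwarzschild--de Sitter solution.
\end{theorem}

\begin{proof}
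By Proposition~\ref{pro:known}$(b)$, $H\le H_0(m)$ on $\Sigma$. If $A$ is not inner, Theorem~\ref{thm:convex} shows that $\Sigma$ is a sphere and $H\ge0$. If $A$ is inner and $\kappa_A\le\kappa_B$, its mass satisfies $m_A\ge m$, so $-H\le H_0(m_A)\le H_0(m)$. In either case $\Sigma$ is a sphere with $|H|\le H_0(m)$. By~\eqref{eq:gauss},
\begin{equation}\label{eq:GB}
4\pi=\int_\Sigma K_\Sigma\le\Big(3+\frac{H_0^2(m)}4\Big)|\Sigma|=\frac{|\Sigma|}{r_0^2}\,.
\end{equation}

On $B$ consider the vector field $Y=\na u/(\Psi^2w)$. Since $\Psi^2w=(m-\Psi^3)/c$ and $\Psi'=cu/w$, Proposition~\ref{pro:known}$(a)$ gives
\[
\dv Y=\frac{3u}{\Psi^2w}\Big(\frac{|\na u|^2}{w^2}-1\Big)\le0 .
\]
Therefore $\int_{B\cap\{u=t\}}|Y|\le\int_{\pa B}|Y|$ for every regular value $t<1$. By~\eqref{eq:exp}, as $t\to1$ the set $B\cap\{u=t\}$ contains a normal graph converging smoothly to $\Sigma$. On this graph both $|\na u|^2$ and $w^2$ equal $6(1-t)(1+o(1))$, so $|Y|\to r_0^{-2}$ uniformly. Hence
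\begin{equation}\label{eq:flux}
\frac{|\Sigma|}{r_0^2}\le\frac1{r_-^2}\sum_{S\subset\pa B}\frac{\kappa(S)}{\kappa_B}\,|S| .
\end{equation}
Together with~\eqref{eq:GB}, this proves the inequality. If equality holds, it holds in~\eqref{eq:GB}. Then $\Sigma$ is totally umbilic with $K_\Sigma=r_0^{-2}>3$, and Theorem~\ref{thm:CK} applies.
\end{proof}

To prove Theorem~\ref{thm:main}--$(i)$, take $A=M_+$ and $B=M_-$. Since $\pa M_-$ is connected, Theorem~\ref{thm:reverse} gives $|\pa M_-|\ge4\pi r_-^2(m)$, and Proposition~\ref{pro:known}$(c)$ gives the opposite inequality. So equality holds, and the solution is Schwarzschild--de Sitter. \qed

\begin{proof}[Proof of Corollary~\ref{cor:two}]
There are exactly two regions, each with one horizon. We label them so that $\kappa_A\le\kappa_B$. If $B$ is not inner, Theorem~\ref{thm:convex} gives the Nariai solution. Suppose that $B$ is inner. The horizon of an inner region has area less than $4\pi/3$, by Proposition~\ref{pro:known}$(c)$. So our assumptions imply that $A$ is not inner or that the interface contains a sphere. We conclude as above, from Theorem~\ref{thm:reverse} and Proposition~\ref{pro:known}$(c)$.
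\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}--$(ii)$}
Here we work in the outer region, and compare its curvature with that of the model. The argument adapts the gap theorems of Gursky and LeBrun~\cite{GL} and Ambrozio~\cite{Amb}, replacing their constant comparison function with a function of $u$. Write $N=M_+$, $S=\pa N$ and $\kappa=\kappa(S)$. The virtual mass $m$ of $N$ is positive, as $M$ is not de Sitter. Set
\[
L=\Delta+\na_X,\qquad f=\big(|E|^2/6\big)^{1/6},\qquad F=r_0/\Psi(u).
\]
In the Schwarzschild--de Sitter solution $f=F$. We will show that $f\le F$ in $N$.

\smallskip\noindent\emph{Step 1: $f$ is a subsolution.}
On an Einstein four-manifold of scalar curvature $12$, the Weitzenb\"ock formula and the refined Kato inequality of~\cite{GL} give
\[
\Delta|W^+|^{1/3}\ge\tfrac16\big(12-2\sqrt6\,|W^+|\big)|W^+|^{1/3}
\]
wherever the self-dual Weyl operator $W^+$ is nonzero. We apply this to the Einstein metric $g+u^2d\tau^2$. Its Laplacian acts as $L$ on functions on $M$. Its curvature operator is diagonal in the frame $\pa_\tau/u,e_1,e_2,e_3$, and the plane $\pa_\tau\wedge e_i$ has the same curvature $1+\la_i$ as its orthogonal complement. So $W^+$ has eigenvalues $\la_1,\la_2,\la_3$, and
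\begin{equation}\label{eq:sub}
Lf\ge2f-2f^4\qquad\text{where } f>0 .
\end{equation}

\smallskip\noindent\emph{Step 2: $F$ is a supersolution.}
The function $uF'(u)=r_0c^2u^2/(\Psi^3-m)$ is increasing in $u$, so $F''+F'/u\ge0$. By Proposition~\ref{pro:known}$(a)$,
\[
LF=(F''+F'/u)\,|\na u|^2-3uF'\le(F''+F'/u)\,w^2-3uF' .
\]
The right hand side is the value of $L(r_0/r)$ in the model at $r=\Psi$, namely $-r_0V'(\Psi)/\Psi^2$. Thus
\begin{equation}\label{eq:super}
LF\le2F-2F^4\qquad\text{in } N .
\end{equation}

\smallskip\noindent\emph{Step 3: comparison.}
Let $\mu$ be the probability measure on $M$ proportional to $u\,d{\rm vol}_g$, and let $\|\cdot\|_p$ denote the norm of $L^p(\mu)$. The interior of $M$ is geodesically convex, because $\pa M$ is totally geodesic. The Bakry--\'Emery tensor of $\mu$ in dimension $4$ is $\Ric-\na^2u/u=3g$. So $(M,g,\mu)$ is a non-branching ${\rm CD}(3,4)$ space. On such a space the sharp Sobolev inequality~\cite{CM} states that
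\begin{equation}\label{eq:sob}
2\|\phi\|_4^2\le\|\na\phi\|_2^2+2\|\phi\|_2^2\qquad\text{for all Lipschitz }\phi .
\end{equation}

On $\MAX(u)$ we have $\la_1\ge-1$, hence $|E|^2\le6$ and $f\le1=F$. For $\ep>0$, the function $\phi_\ep=(f-F-\ep)_+$ therefore has compact support in $N$, and it extends by zero to a Lipschitz function on $M$. On $\{\phi_\ep>0\}$, \eqref{eq:sub} and~\eqref{eq:super} give
\[
-L\phi_\ep+2\phi_\ep\le2(f^4-F^4)\le8f^3(\phi_\ep+\ep).
\]
We multiply by $\phi_\ep$ and integrate by parts with respect to $\mu$. There is no boundary term on $S$, since $u=0$ there. Using~\eqref{eq:sob} and letting $\ep\to0$, we find that $\phi=(f-F)_+$, extended by zero, satisfies
\begin{equation}\label{eq:gap}
\|\phi\|_4^2\le4\int_Nf^3\phi^2\,d\mu\le4\Big(\int_Nf^6\,d\mu\Big)^{1/2}\|\phi\|_4^2 .
\end{equation}

To estimate the last integral we use the identities $\dv\na u=-3u$ and $\dv(E\na u)=-u|E|^2$, as in~\cite{BGH,Amb}. Both vector fields vanish on $\MAX(u)$, so only $S$ contributes when we integrate over $N$. On the totally geodesic sphere $S$, with unit normal $\nu$, we have $E(\nu,\nu)=K_S-1$. Therefore
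\[
3\int_Nu=\kappa\,|S|,\qquad 6\int_Nu\,f^6=\kappa\,\big(4\pi-|S|\big).
\]
Since $\int_Mu>\int_Nu$ and $|S|\ge32\pi/9$, we obtain
\[
\int_Nf^6\,d\mu\le\frac{4\pi-|S|}{2|S|}\cdot\frac{\int_Nu}{\int_Mu}<\frac1{16}\,.
\]
By~\eqref{eq:gap}, $\phi\equiv0$. That is, $f\le F$ in $N$, and by continuity also on $S$.

\smallskip\noindent\emph{Step 4: conclusion.}
As $E$ is trace free, $E(\nu,\nu)\le\sqrt{2/3}\,|E|=2f^3$. On $S$ this gives
\[
K_S\le1+2F^3=1+\frac{2m}{r_+^3}=\frac1{r_+^2}\,.
\]
By the Gauss--Bonnet formula $|S|\ge4\pi r_+^2(m)$, so we are in the equality case of Proposition~\ref{pro:known}$(c)$. \qed

\section{Higher dimensions}\label{sec:high}

\subsection{Proof of Theorem~\ref{thm:high}--$(i)$}
Let $A$ be the outer region and $B$ the inner one, both of mass $m$. We use the notation of Section~\ref{sec:max}, and write $g=ds^2+g_s$ near $\Sigma$. By~\cite[Theorem~5.1]{BCM} and its proof, $\Sigma$ is totally umbilic, with $H=H_0(m)$ and constant scalar curvature. In view of Theorem~\ref{thm:CK}, it suffices to show that $\sigma=|\mathring{\Ric}(g_0)|^2$ vanishes. We detect $\sigma$ at sixth order in the gradient estimate.

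Regard $h$ as an endomorphism. The tangential part of $\Ric$ equals $\Ric(g_s)-\pa_sh-Hh$. By~\eqref{eq:static} and~\eqref{eq:exp}, it is $n$ times the identity at $s=0$. Taking trace free parts gives $\pa_s\mathring h=\mathring{\Ric}(g_0)$ on $\Sigma$, whence
\[
|\mathring h|^2=\sigma s^2+O(s^3).
\]
The equation for $u$ and the traced Riccati equation read
\[
u_{ss}+Hu_s+\Delta_{g_s}u=-nu,\qquad H_s+\frac{H^2}{n-1}+|\mathring h|^2=-n-\frac{u_{ss}}u .
\]
The functions $\bar u(s)$ and $\bar H(s)$ of the BK solution of mass $m$ solve the same equations without the terms $\Delta_{g_s}u$ and $|\mathring h|^2$, and they have the same initial data. Thus $v=u-\bar u$ and $\eta=H-\bar H$ satisfy $v=v_s=\eta=0$ on $\Sigma$, and
\[
v_{ss}=-u_s\,\eta-\bar Hv_s-\Delta_{g_s}v-nv,\qquad \eta_s=-|\mathring h|^2+O\big(|\eta|+|v|+|v_{ss}|\big).
\]

Compare Taylor coefficients in $s$, recalling that $u_s=-ns+O(s^2)$. If $\eta=O(s^k)$, the first equation gives $v=O(s^{k+3})$. For $k\le2$, the second then gives $\eta=O(s^{k+1})$. Starting from $k=1$, we arrive at
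\[
\eta=-\frac\sigma3\,s^3+O(s^4),\qquad v=-\frac{n\sigma}{90}\,s^6+O(s^7).
\]
For $s>0$ we have $w^2(\bar u)=\bar u_s^2$ and $(w^2)'(\bar u)=2\bar u_{ss}$, which tends to $-2n$ as $s\to0$. Consequently
\[
|\na u|^2-w^2(u)=2\bar u_sv_s+2nv+o(s^6)=\Big(\frac2{15}-\frac1{45}\Big)n^2\sigma s^6+o(s^6).
\]
Proposition~\ref{pro:known}$(a)$ forces $\sigma=0$. \qed

\subsection{Proof of Theorem~\ref{thm:high}--$(ii)$}
The examples bifurcate from BK solutions over a product of spheres. The underlying instability is the one used by B\"ohm~\cite{Boh} and by Gibbons and Hartnoll~\cite{GH}.

Let $g_1,g_2$ be round metrics on $\mathbb S^2$ and $\mathbb S^{n-3}$ with $\Ric(g_i)=(n-2)g_i$. Consider
\[
g=dt^2+a(t)^2g_1+b(t)^2g_2,\qquad u=u(t),\qquad \varphi=\log(a/b).
\]
Here $u$ is normalized only at the end. The static equations become a system of ordinary differential equations, which includes
\begin{equation}\label{eq:phi}
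\varphi''+(u'/u+H)\,\varphi'=(n-2)(a^{-2}-b^{-2}).
\end{equation}
For any positive values of $a$ and $b$ there is a local solution starting from a regular horizon with these values. It is unique up to scaling $u$, and it depends smoothly on the data (see~\cite{Boh,EW}).

For $(a,b)=(r_\pm(m),r_\pm(m))$ we get the BK solution of mass $m$, started from either horizon. We always let $t$ increase from the inner horizon towards the outer one. For nearby data $(a,b)=(\rho e^\ep,\rho)$, the solution still reaches a nondegenerate maximum of $u$. The derivatives $r_\pm'(m)$ and $H_0'(m)$ are nonzero. So, for $m$ in a compact subinterval of $(0,m_{\max})$ and $\ep$ small, the implicit function theorem provides $\rho=\rho_\pm(m,\ep)$ such that $H=H_0(m)$ at this maximum. Let $\gamma_\pm(m,\ep)\in\mathbb R^2$ be the value of $(\varphi,\varphi')$ there.

Where $u'=0$, the triple $(H,\varphi,\varphi')$ determines $a'/a$ and $b'/b$. It then determines $a$ and $b$ through the Gauss equation
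\[
(n-2)\Big(\frac2{a^2}+\frac{n-3}{b^2}\Big)=n(n-1)+H^2-|h|^2 .
\]
Hence, after scaling $u$ to have maximum $1$, the two halves match to form a static solution whenever
\[
\Gamma_m(\ep_+,\ep_-):=\gamma_+(m,\ep_+)-\gamma_-(m,\ep_-)=0 .
\]

We have $\Gamma_m(0,0)=0$. By~\eqref{eq:phi}, the Jacobian of $\Gamma_m$ at the origin is, up to a factor of fixed sign, the Wronskian at $r_0$ of the solutions $y_\pm$ of
\begin{equation}\label{eq:lin}
(r^{n-1}Vy')'+2(n-2)\,r^{n-3}\,y=0
\end{equation}
that are regular at $r_\pm$ with $y_\pm(r_\pm)=1$. Let $\theta_\pm$ be their Pr\"ufer angles, defined by $\cot\theta_\pm=r^{n-1}Vy_\pm'/y_\pm$ and $\theta_\pm(r_\pm)=\pi/2$. They are increasing in $r$. Up to a factor of fixed sign, the Wronskian is $\sin D(m)$, where $D=\theta_-(r_0)-\theta_+(r_0)$ is continuous in $m$.

As $m\to0$, equation~\eqref{eq:lin} converges on compact subsets of $(0,1)$ to an equation whose indicial polynomial at $r=0$ is $x^2+(n-2)x+2(n-2)$. For $n\le9$ its roots are not real, so the limit equation is oscillatory at $r=0$. The number of zeros of $y_+$ in $(r_0,r_+)$ thus tends to infinity, and $D(m)\to+\infty$.

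We can therefore choose $m_1<m_2$ at which the Jacobians have opposite signs. For every small $\delta>0$, the Brouwer degrees of $\Gamma_{m_1}$ and $\Gamma_{m_2}$ on the disk of radius $\delta$ differ. So some $\Gamma_m$ with $m\in[m_1,m_2]$ vanishes on the boundary of this disk.

The resulting static solution has two horizons, separated by the hypersurface $\MAX(u)$. For small $\delta$ their surface gravities are close to $k_+(m)<\sqrt n$ and $k_-(m)>\sqrt n$, so one region is outer and the other is inner. Finally $\varphi\not\equiv0$, so $\varphi$ is not constant, by~\eqref{eq:phi}. The level sets of $u$ are then not all umbilic, and the solution is not BK. \qed

\end{document}
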